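\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\Ls}{(-\Delta)^s}

\begin{document}

\title[An elementary proof of an indefinite Liouville theorem]{An elementary proof of the Liouville theorem for indefinite fractional diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Barrios, Del Pezzo, Garc\'{\i}a-Meli\'an and Quaas on the nonexistence of positive, bounded solutions of
$$
\Ls u=h(x_N)f(u)\quad\hbox{in }\R^N,
$$
where $s\in(0,1)$ and $h$ may change sign. The whole moving planes argument is reduced to one inequality at an approximate maximum point. No Green's functions, weight functions, eigenvalues or outside regularity results are used, and $f$ need not be monotone.
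\end{abstract}

\maketitle

\section{Introduction and main result}

This note is devoted to a simple proof of a Liouville theorem for the equation
\begin{equation}\label{problem}
\Ls u=h(x_N)f(u)\quad\hbox{in }\R^N.
\end{equation}
Here $N\ge1$, $0<s<1$, $x=(x',x_N)\in\R^{N-1}\times\R$, and
$$
\Ls u(x)={\rm P.V.}\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy.
$$
We omit the usual positive constant in front of the integral, since it can be absorbed in $h$.

For $s=1$, equation \eqref{problem} with a sign-changing weight was treated by Du and Li \cite{DL}. The fractional model $\Ls u=x_Nu^p$, $p>1$, was settled for $s\ge\frac12$ by Chen and Zhu \cite{CZ} through the extension problem. Barrios, Del Pezzo, Garc\'{\i}a-Meli\'an and Quaas \cite[Theorem 1]{BDGQ} then covered all $s\in(0,1)$ and general nondecreasing $h$ and $f$, and deduced a priori bounds and existence for indefinite Dirichlet problems. Their proof relies on the Green's function of a half-space, as in \cite{FW}, and on four lemmas from \cite{BDGQ2}. It also needs Schauder estimates, strong maximum principles and the principal eigenvalue of a ball.

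Chen, Li and Zhu \cite{CLZ} approached \eqref{problem} by the direct method of moving planes of \cite{CLL}. They divide the difference between $u$ and its reflection by a growing weight, so that extrema are attained, and work with the quotient (see the account in \cite[Section 1]{WW}). For the operator $\Ls-\Delta$, Wang and Wu \cite{WW} replace the weight by small bumps, assuming that $h$ is strictly increasing and that $u$ is uniformly continuous. Versions for parabolic, polyharmonic and fractional $p$-Laplace equations can be found in \cite{CWW}, \cite{WXY} and \cite{P}, respectively.

\medskip

We work under the following conditions, referred to as hypotheses (H):

\begin{itemize}
\item[(H1)] $h$ is continuous in $\R$, nonpositive in $(-\infty,0]$, and positive and nondecreasing in $(0,+\infty)$.
\item[(H2)] $h(t)\to+\infty$ as $t\to+\infty$.
\item[(H3)] $f$ is locally Lipschitz in $[0,+\infty)$ and positive in $(0,+\infty)$.
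\item[(H4)] $\displaystyle\lim_{r,t\to0}\frac{f(r)-f(t)}{r-t}=0$.
\end{itemize}

\noindent All of them are assumed in \cite{BDGQ}, where in addition $h$ is H\"older continuous and nondecreasing on the whole line, and $f$ is nondecreasing with $f(0)=0$. Hence the result below contains Theorem 1 of that paper. We call a function \emph{regular} if it is bounded in $\R^N$ and belongs to $C^{2s+\beta}_{\rm loc}(\R^N)$ for some $\beta>0$. A bounded solution is a regular function which satisfies \eqref{problem} pointwise.

\begin{theorem}\label{th-main}
Under hypotheses {\rm (H)}, equation \eqref{problem} has no positive, bounded solution.
\end{theorem}

A few words on the proof and its sources are in order. The outline is that of \cite{BDGQ}: planes are moved to show that $u$ is monotone in $x_N$, compactness is recovered by translations in $x'$, and the sign of $h$ forbids a symmetric limit. Folding the kernel across the plane is standard (cf. \cite{CLL,JW}). Adding a bump to create a maximum point is also a known device, see \cite{S,WC}. It was used to prove maximum principles for antisymmetric functions in \cite[Theorem 2.8]{DQW} and \cite[Lemma 2.3]{WW}. As in \cite{WXY}, we prove monotonicity only for $x_N>0$ and conclude with a cutoff function.

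The simplification comes from keeping, in the bump argument, the integral term in \eqref{key} below. The resulting inequality is applied once, and it does all the work of moving the planes. Its first term shows that the approximate maximum points lie in a slab, stay away from the plane, and are points where $u$ is not small. Thus there is no starting step, no analysis near the plane, and no separate case of a vanishing limit. Its second term gives the symmetry of the limit by Fatou's lemma. No strong maximum principle is applied to the limit, so it need not be a classical solution, and locally uniform convergence is enough. Intervals where $h$ is constant require no extra care.

\medskip

Section 2 contains this inequality and an equicontinuity estimate. Theorem \ref{th-main} is proved in Section 3. None of the results cited above is used in the proofs.

\section{Estimates at maximum points}

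We first fix some notation. For $\la\in\R$ put
$$
\Sigma_\la=\{x\in\R^N:\ x_N<\la\},\qquad x^\la=(x',2\la-x_N),
$$
and for distinct points $x,y\in\Sigma_\la$,
$$
k_\la(x,y)=\frac1{|x-y|^{N+2s}}-\frac1{|x-y^\la|^{N+2s}}>0.
$$
By scaling, there is $\kappa=\kappa(N,s)>0$ such that
\begin{equation}\label{kappa}
\int_{\Sigma_\la}\frac{dy}{|x-y^\la|^{N+2s}}=\frac{2\kappa}{(\la-x_N)^{2s}},\qquad x\in\Sigma_\la.
\end{equation}
We choose once and for all a smooth function $\eta$ with $0<\eta\le\eta(0)=1$ in the open unit ball $B_1$ and $\eta=0$ outside it. Then $\Ls\eta$ is bounded and integrable in $\R^N$, and negative outside $B_1$. We write $A=\sup|\Ls\eta|$ and $w^-=\max\{-w,0\}$.

\begin{lemma}\label{lem-key}
Let $w$ be a regular function with $w(x^\la)=-w(x)$ in $\R^N$. If $w$ is positive somewhere in $\Sigma_\la$, then there is $x\in\Sigma_\la$ such that $w(x)>0$ and
\begin{equation}\label{key}
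\Ls w(x)\ge\frac{\kappa\,w(x)}{(\la-x_N)^{2s}}+\int_{\Sigma_\la}w^-(y)\,k_\la(x,y)\,dy.
\end{equation}
\end{lemma}

\begin{proof}
Let $m=\sup_{\Sigma_\la}w$ and fix $\e\in(0,m)$ with $4A\e\le\kappa m$. Take $z\in\Sigma_\la$ with $w(z)>m-\e$, and set
$$
r=\la-z_N,\qquad W(y)=w(y)+\e\,\eta\Big(\frac{y-z}r\Big).
$$
Since $W(z)>m$ and $W=w$ outside $B_r(z)\subset\Sigma_\la$, the maximum of $W$ in $\Sigma_\la$ is attained at some $x\in B_r(z)$. There $W(x)>m$ and $w(x)>m-\e>0$. For every $y\in\Sigma_\la$ we have
$$
W(x)-W(y)\ge w^-(y),\qquad W(x)-W(y^\la)\ge m-w^-(y).
$$
Indeed, the first difference is nonnegative and larger than $m-\e-w(y)$, while the second equals $W(x)+w(y)$. Divide these inequalities by $|x-y|^{N+2s}$ and $|x-y^\la|^{N+2s}$, respectively, integrate in $\Sigma_\la$ and add. By \eqref{kappa},
$$
\Ls W(x)\ge\frac{2\kappa m}{(\la-x_N)^{2s}}+\int_{\Sigma_\la}w^-(y)\,k_\la(x,y)\,dy.
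$$
As $\la-x_N<2r$, the bump contributes at most $A\e r^{-2s}\le\kappa m(\la-x_N)^{-2s}$ to the left-hand side. Since $m\ge w(x)$, this gives \eqref{key}.
\end{proof}

The second lemma is a weak form of the standard interior H\"older estimate (cf. \cite[Proposition 2.3]{ROS}). We include a proof because the same device yields it in a few lines.

\begin{lemma}\label{lem-cont}
Let $u$ be regular, with $0\le u\le K$ in $\R^N$ and $|\Ls u|\le K$ in $B_2(z)$. Then, with $C=C(N,s)$,
$$
|u(z+e)-u(z)|\le CK\big(|e|^{1/2}+|e|^s\big)\quad\hbox{for }|e|\le1.
$$
\end{lemma}

\begin{proof}
We may assume that the left-hand side is not zero. Let $v=\pm(u(\cdot+e)-u)$, with the sign for which $v(z)>0$. Since $v\le K$, the function $V=v+K\eta(\cdot-z)$ has a global maximum at some $x\in B_1(z)$, and $v(x)\ge v(z)$. With $r=|e|^{1/2}$ we obtain
$$
r^{-N-2s}\int_{B_r(x)}(V(x)-V(y))\,dy\le\Ls V(x)\le(2+A)K.
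$$
As $\eta$ is Lipschitz, it follows that $v(x)$ exceeds the mean of $v$ in $B_r(x)$ by at most $CK(r^{2s}+r)$. That mean is at most $CK|e|/r=CKr$, because the symmetric difference of $B_r(x)$ and $B_r(x+e)$ has measure at most $C|e|r^{N-1}$.
\end{proof}

\section{Proof of Theorem \ref{th-main}}

Suppose that $u$ is a positive, bounded solution, and put $M=\sup u$. Let $\ell(t)$ be the Lipschitz constant of $f$ in $[0,t]$. By (H4), $\ell(t)\to0$ as $t\to0$. We will also use the equation in the form
\begin{equation}\label{weak}
\int_{\R^N}u\,\Ls\varphi=\int_{\R^N}h(x_N)f(u)\,\varphi,\qquad\varphi\in C_c^\infty(\R^N).
\end{equation}
This follows from Fubini's theorem for the kernel truncated near the diagonal, and dominated convergence.

Set $w_\la(x)=u(x)-u(x^\la)$. The first three steps show that
\begin{equation}\label{claim}
w_\la\le0\quad\hbox{in }\Sigma_\la\quad\hbox{for every }\la\ge0.
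\end{equation}
If this is false, let $\la_*$ be the infimum of the values $\la\ge0$ for which it fails, and take such values $\la_n\in[\la_*,\la_*+1]$ with $\la_n\to\la_*$. Write $w_n=w_{\la_n}$, and let $x_n=(x_n',t_n)\in\Sigma_{\la_n}$ be the point given by Lemma \ref{lem-key} for $w_n$.

\bigskip

\noindent{\bf Step 1}. There is $\de>0$ such that $0<t_n\le\la_n-\de$ and $u(x_n)\ge\de$ for all $n$.

\smallskip

\noindent By \eqref{key} and the equation,
$$
0<\Ls w_n(x_n)=h(t_n)f(u(x_n))-h(2\la_n-t_n)f(u(x_n^{\la_n})).
$$
Since $2\la_n-t_n>\la_n\ge0$, the subtracted term is positive. Hence $h(t_n)>0$, that is, $t_n>0$. Now (H1) gives $h(t_n)\le h(2\la_n-t_n)$ and $h(t_n)\le H:=h(\la_*+1)$. Moreover $u(x_n^{\la_n})<u(x_n)$, so the right-hand side above is at most $H\ell(u(x_n))w_n(x_n)$. Therefore \eqref{key} yields
\begin{equation}\label{main}
\frac{\kappa\,w_n(x_n)}{(\la_n-t_n)^{2s}}+\int_{\Sigma_{\la_n}}w_n^-(y)\,k_{\la_n}(x_n,y)\,dy\le H\,\ell(u(x_n))\,w_n(x_n).
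\end{equation}
Discarding the integral, we find
$$
(\la_n-t_n)^{2s}\,\ell(u(x_n))\ge\kappa/H.
$$
The two factors are bounded above by $(\la_*+1)^{2s}$ and $\ell(M)$, so both are bounded away from zero. Since $\ell(t)\to0$ as $t\to0$, the assertion follows.

\bigskip

\noindent{\bf Step 2}. A sequence of translates of $u$ converges to a function $v\not\equiv0$ with $v(x)=v(x^{\la_*})$ in $\R^N$.

\smallskip

\noindent The functions $u_n(x)=u(x'+x_n',x_N)$ solve \eqref{problem} and take values in $[0,M]$. By Lemma \ref{lem-cont} they are equicontinuous on compact sets. Along a subsequence, $u_n\to v\ge0$ locally uniformly and $(0,t_n)\to z$. Step 1 gives $z\in\Sigma_{\la_*}$, $v(z)\ge\de$ and $\la_*\ge\de$.

The inequality in \eqref{claim} holds for $0\le\la<\la_*$, hence for $\la=\la_*$ by continuity. It is preserved by translations in $x'$, so
$$
w(x):=v(x)-v(x^{\la_*})\le0\quad\hbox{in }\Sigma_{\la_*}.
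$$
This time we discard the first term in \eqref{main}. We translate the variable of integration by $(x_n',0)$ and restrict the integral to $\Sigma_{\la_*}\subset\Sigma_{\la_n}$. Since $w_n(y'+x_n',y_N)\to w(y)$ locally uniformly, Fatou's lemma gives
$$
\int_{\Sigma_{\la_*}}|w(y)|\,k_{\la_*}(z,y)\,dy\le H\,\ell(M)\,w(z)\le0.
$$
Thus $w\equiv0$.

\bigskip

\noindent{\bf Step 3}. Proof of \eqref{claim}.

\smallskip

\noindent By dominated convergence, $v$ also satisfies \eqref{weak}. Let $R=2\la_*+1$, $\varphi=\eta(\cdot-Re_N)$ and $\varphi_*(x)=\varphi(x^{\la_*})$. Then $h>0$ in the ball $B=B_1(Re_N)$, while $h\le0$ on the support of $\varphi_*$. As $v$ is symmetric and $\Ls$ commutes with reflections,
$$
0\le\int hf(v)\varphi=\int v\,\Ls\varphi=\int v\,\Ls\varphi_*=\int hf(v)\varphi_*\le0.
$$
All these integrals over $\R^N$ therefore vanish. From the first one and (H3) we get $v=0$ in $B$. From the second one we then get $v\equiv0$, because $\Ls\varphi<0$ outside $B$. This contradicts Step 2 and proves \eqref{claim}.

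\bigskip

\noindent{\bf Step 4}. Conclusion.

\smallskip

\noindent By \eqref{claim} with $\la=t/2$, we have $u(x',t)\ge u(x',0)$ for all $t>0$. Hence $u\ge c:=\min_{\overline{B_1}}u>0$ in $B_1(Re_N)$ for every $R>1$. Taking $\varphi=\eta(\cdot-Re_N)$ in \eqref{weak}, we arrive at
$$
h(R-1)\,\Big(\min_{[c,M]}f\Big)\int_{\R^N}\eta\le M\int_{\R^N}|\Ls\eta|.
$$
By (H2) and (H3), this is false for large $R$. \qed

\begin{thebibliography}{99}

\bibitem{BDGQ} B. Barrios, L. Del Pezzo, J. Garc\'{\i}a-Meli\'an, A. Quaas, \emph{A Liouville theorem for indefinite fractional diffusion equations and its application to existence of solutions}, arXiv:1705.05632.

\bibitem{BDGQ2} B. Barrios, L. Del Pezzo, J. Garc\'{\i}a-Meli\'an, A. Quaas, \emph{Monotonicity of solutions for some nonlocal elliptic problems in half-spaces}, arXiv:1606.01061.

\bibitem{CLL} W. Chen, C. Li, Y. Li, \emph{A direct method of moving planes for the fractional Laplacian}, Adv. Math. 308 (2017), 404--437.

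\bibitem{CLZ} W. Chen, C. Li, J. Zhu, \emph{Fractional equations with indefinite nonlinearities}, Discrete Contin. Dyn. Syst. 39 (2019), 1257--1268.

\bibitem{CWW} W. Chen, L. Wu, P. Wang, \emph{Nonexistence of solutions for indefinite fractional parabolic equations}, arXiv:2108.02345.

\bibitem{CZ} W. Chen, J. Zhu, \emph{Indefinite fractional elliptic problem and Liouville theorems}, J. Differential Equations 260 (2016), 4758--4785.

\bibitem{DQW} W. Dai, G. Qin, D. Wu, \emph{Direct methods for pseudo-relativistic Schr\"odinger operators}, arXiv:2002.09924.

\bibitem{DL} Y. Du, S. Li, \emph{Nonlinear Liouville theorems and a priori estimates for indefinite superlinear elliptic equations}, Adv. Differential Equations 10 (2005), 841--860.

\bibitem{FW} M. M. Fall, T. Weth, \emph{Monotonicity and nonexistence results for some fractional elliptic problems in the half space}, arXiv:1309.7230.

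\bibitem{JW} S. Jarohs, T. Weth, \emph{Symmetry via antisymmetric maximum principles in nonlocal problems of variable order}, arXiv:1406.6181.

\bibitem{ROS} X. Ros-Oton, J. Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. 101 (2014), 275--302.

\bibitem{S} L. Silvestre, \emph{H\"older estimates for solutions of integro-differential equations like the fractional Laplace}, Indiana Univ. Math. J. 55 (2006), 1155--1174.

\bibitem{WW} P. Wang, L. Wu, \emph{Liouville theorems for mixed local and nonlocal indefinite equations}, arXiv:2602.17944.

\bibitem{WXY} J. Wei, M. Xu, H. Yang, \emph{Liouville theorems for nonlinear polyharmonic equations with indefinite nonlinearities}, arXiv:2611.20600.

\bibitem{WC} L. Wu, W. Chen, \emph{The sliding methods for the fractional $p$-Laplacian}, Adv. Math. 361 (2020), 106933.

\bibitem{P} \emph{Monotonicity and Liouville theorems for indefinite fractional $p$-Laplacian equations}, preprint, arXiv:2612.41832 (full text not consulted).

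\end{thebibliography}

\end{document}
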